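\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Ulrich Schur bundles on flag varieties]{A short proof that flag
varieties with three or more steps have no Ulrich Schur bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf proved that no Schur bundle on
a partial flag variety with at least three steps is Ulrich for the minimal
ample class. They gave separate arguments for three steps, four steps, and
five or more steps. We prove their theorem by one short argument that covers
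every number of steps. A congruence modulo $3$ replaces the longest part of
their case analysis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

Fix a vector space $V$ of dimension $n$ over an algebraically closed field of
characteristic zero, and integers $0=k_0<k_1<\cdots<k_r<k_{r+1}=n$. We write
$X=F(k_1,\dots,k_r;n)$ for the variety of nested subspaces of $V$ of
dimensions $k_1,\dots,k_r$, and call $r$ the number of \emph{steps}. Denote
its tautological flag by
$$0=T_0\subset T_1\subset\cdots\subset T_{r+1}=V\otimes\OO_X,$$
and put $U_i=T_i/T_{i-1}$ and $l_i=k_i-k_{i-1}$. A \emph{Schur bundle} on $X$
is a bundle of the form
$$E_\lambda=\mathbb{S}^{\lambda_1}U_1^*\otimes\cdots\otimes
\mathbb{S}^{\lambda_{r+1}}U_{r+1}^*,\qquad
\lambda=(\lambda_1|\cdots|\lambda_{r+1}),$$
where $\lambda_i$ is a weakly decreasing sequence of $l_i$ integers. We
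polarize $X$ by its minimal ample class
$\OO(1)=\det T_1^*\otimes\cdots\otimes\det T_r^*$.

Let $N=\dim X$ and $[N]=\{1,\dots,N\}$. A vector bundle $E$ on $X$ is
\emph{Ulrich} if $H^i(X,E(-t))=0$ for all $i$ and all $t\in[N]$; see
\cite[Proposition 2.1]{ESW} for equivalent definitions. Eisenbud, Schreyer and
Weyman \cite{ESW} raised the question of which projective varieties carry such
bundles. On a homogeneous variety, the equivariant bundles are the natural
first candidates. Costa and Mir\'o-Roig \cite{CMR} determined the Ulrich Schur
bundles on Grassmannians. Isotropic Grassmannians were treated by Fonarev
\cite{Fonarev}, and isotropic flag varieties by Fang and Nakayama \cite{FN}.
For the varieties $F(k_1,\dots,k_r;n)$, Coskun, Costa, Huizenga, Mir\'o-Roig
and Woolf proved the following result \cite[Theorem 4.1]{CCHMW}, which also
appears in the earlier preprint \cite{CHW}.

\begin{theorem*}[Theorem \ref{thm-main}]
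Let $r\geq 3$. Then no Schur bundle on $F(k_1,\dots,k_r;n)$ is Ulrich with
respect to $\OO(1)$.
\end{theorem*}

The purpose of this paper is to give a simpler proof of this theorem. The
classification results for two-step flag varieties in \cite{CCHMW} and
\cite{CJ} are a separate matter, and we do not revisit them.

The Borel-Weil-Bott Theorem turns the statement into a problem about $r+1$
blocks of integers moving at consecutive speeds, with exactly one meeting at
each of the times $1,\dots,N$. The proof in \cite{CCHMW} solves this problem
three times: for $r\geq5$, for $r=3$ and for $r=4$. The argument for $r=3$ has
two cases, one of which needs a counting estimate. The argument for $r=4$ is
the longest. After preliminary exclusions it arrives at four configurations.
Two of them are ruled out by locating the vacant positions around several
entries and then testing every candidate for the fifth meeting.

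Our proof does not divide into cases according to $r$. The first three
meetings take place among three entries $a,b,c$. The fourth meeting forces
these entries into the first three blocks. One inequality then shows that the
last three meetings take place among three entries $c,d,e$, with the same $c$.
Finally, the integer
$$(a-2b+c)-(c-2d+e)$$
lies in $\{-4,0,4\}$ and is divisible by $3$. It therefore vanishes, and this
says that $a$ meets $e$ at the same time as $b$ meets $d$.

Several ingredients are taken from \cite[\S\S3--4]{CCHMW}: the combinatorial
translation and its symmetries, the parity argument, and the description of
the first and last three meetings. The obstruction modulo $3$ at time $4$
appears there for $r\geq5$ and in one subcase of $r=4$. A form of our
inequality appears there for $r=3$, and the simultaneous meeting of $a,e$ and
$b,d$ is what excludes the two easier configurations for $r=4$. Our
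contribution is to analyze the fourth meeting once for all $r\geq3$, and to
find the final congruence, which shows that the two harder configurations
never arise. The counting estimate, the search for vacant positions and the
study of the fifth meeting all become unnecessary. We prove everything we use
except the Borel-Weil-Bott Theorem and standard facts about flag varieties.

\subsection*{The organization of the paper}
We recall the geometric input in \S\ref{sec-background} and translate the
Ulrich condition into combinatorics in \S\ref{sec-comb}. The proof of the
theorem is in \S\ref{sec-proof}.

\section{Algebraic geometry background}\label{sec-background}

\subsection*{Twists of Schur bundles}
The dimension of $X$ is $N=\sum_{i<j}l_il_j$. Since $\det T_i^*$ is the
product of $\det U_1^*,\dots,\det U_i^*$, we have
$$\OO(1)=\bigotimes_{i=1}^{r+1}(\det U_i^*)^{\otimes(r+1-i)}.$$
Hence $E_\lambda(-t)$ is again a Schur bundle, obtained by subtracting
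$t(r+1-i)$ from every term of $\lambda_i$. In particular, the theorem is
unchanged if one calls a bundle Ulrich whenever some twist of it satisfies our
definition, as is done in \cite[\S3.1]{CCHMW}.

\subsection*{The Borel-Weil-Bott Theorem}
Put $\rho=(n-1,\dots,1,0)$. We need only the following part of the theorem;
see \cite[\S4.1]{Weyman}.

\begin{theorem}[Borel-Weil-Bott]\label{thm-BWB}
All cohomology groups of $E_\lambda$ vanish if and only if two terms of
$\lambda+\rho$ are equal.
\end{theorem}

\section{Ulrich bundles and the combinatorial problem}\label{sec-comb}

\subsection{Meeting times}
By a \emph{partition} $P=(B_1|\cdots|B_{r+1})$ we mean a sequence of integers
cut into nonempty, strictly decreasing \emph{blocks} $B_i$, of lengths $l_i$.
At a real time $t$, an entry $x\in B_i$ occupies the position
$$x(t)=x-t(r+1-i).$$
Entries of the same block never meet. Entries $x\in B_i$ and $y\in B_j$ with
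$i<j$ meet exactly once, at the time
$$\tau(x,y)=\frac{x-y}{j-i}.$$
There are $N=\sum_{i<j}l_il_j$ such pairs.

\begin{definition}
A partition is \emph{Ulrich} if its $N$ meeting times are $1,\dots,N$, each
occurring once.
\end{definition}

The next statement is \cite[Proposition 3.5]{CCHMW}. It was extended to all
rational homogeneous spaces in \cite{Fang} and \cite{Nakayama}.

\begin{proposition}\label{prop-translate}
The Schur bundle $E_\lambda$ is Ulrich if and only if $P=\lambda+\rho$, cut
into blocks of lengths $l_1,\dots,l_{r+1}$, is an Ulrich partition.
\end{proposition}

\begin{proof}
By Theorem \ref{thm-BWB}, the cohomology of $E_\lambda(-t)$ vanishes exactly
when two entries of $P$ meet at time $t$. So $E_\lambda$ is Ulrich exactly
when every $t\in[N]$ is a meeting time. As there are only $N$ pairs, this
happens exactly when $P$ is Ulrich.
\end{proof}

\begin{example}
The partition $(3|0|{-1})$ has meeting times $3,2,1$. It gives an Ulrich line
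bundle on $F(1,2;3)$, so the theorem fails for $r=2$.
\end{example}

Let $P$ be an Ulrich partition. Its meeting times are integers, so
\begin{equation}\label{eq-cong}
x\equiv y\pmod{j-i}\qquad\text{for $x\in B_i$, $y\in B_j$ and $i<j$.}
\end{equation}
They are also positive, so the whole sequence $P$ is strictly decreasing.

We follow the motion by listing the entries in decreasing order of position.
The initial list is $P$. \emph{At each time $t\in[N]$, the two entries that
meet are neighbors in the current list, and the list changes only by
exchanging them.} Indeed, an entry lying between them just before time $t$
would coincide with both at time $t$, whereas only one pair meets at that
time. This is the familiar picture of an allowable sequence of permutations
\cite{GP}.

\subsection{Symmetry and duality}\label{ssec-sym}
Two operations from \cite[\S3.3]{CCHMW} preserve Ulrich partitions. The
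\emph{symmetric} partition $P^s$ is obtained by negating all entries and
reading the sequence backwards. Corresponding pairs in $P$ and $P^s$ have the
same meeting time. The \emph{dual} partition $P^*$ is obtained by replacing
every entry $x$ with $x(N+1)$ and reversing the order of the blocks. If
$x\in B_i$ and $y\in B_j$ with $i<j$, then the corresponding pair in $P^*$
meets at the time
$$\frac{y(N+1)-x(N+1)}{j-i}=N+1-\tau(x,y).$$

\section{Flag varieties with three or more steps}\label{sec-proof}

By Proposition \ref{prop-translate}, the two assertions of the following
theorem are equivalent.

\begin{theorem}\label{thm-main}
An Ulrich partition has at most three blocks. For $r\geq3$, no Schur bundle on
$F(k_1,\dots,k_r;n)$ is Ulrich with respect to $\OO(1)$.
\end{theorem}

Suppose that $P$ is an Ulrich partition with at least four blocks, so that
$N\geq6$. We first describe its earliest and latest meetings, and then show
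that they are incompatible.

\subsection{The first and last meetings}

\begin{lemma}\label{lem-parity}
If $x\in B_i$ and $y\in B_j$ meet at an even time, then $j-i$ is even. In
particular, a whole block lies between $x$ and $y$ in $P$.
\end{lemma}

\begin{proof}
There are at least two blocks of odd index, so all their entries have the same
parity by \eqref{eq-cong}. The same holds for the blocks of even index. The
entries that meet at time $1$ are neighbors in $P$, so they lie in consecutive
blocks and differ by $1$. The two parities are therefore opposite. If
$\tau(x,y)$ is even, then so is $x-y=(j-i)\tau(x,y)$, and hence so is $j-i$.
\end{proof}

Call a triple $(x,y,z)$ of entries a \emph{triangle} if $x,y,z$ lie in three
consecutive blocks, in that order, $y$ is the only entry of its block, and
$x-2y+z=\pm2$.

\begin{lemma}\label{lem-triangle}
The meetings at times $1,2,3$ are the three meetings within a triangle
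$(a,b,c)$, whose entries are consecutive in $P$. The meetings at times
$N-2,N-1,N$ are also the three meetings within a triangle.
\end{lemma}

\begin{proof}
Let $a>c$ be the entries that meet at time $2$. By Lemma \ref{lem-parity}, a
whole block separates them in $P$. A single exchange makes them neighbors, so
exactly one entry $b$ lies between them. Thus $\{b\}$ is a block, and $a$ and
$c$ lie in the two adjacent blocks. The meeting times $a-b$ and $b-c$ are
distinct positive integers with sum $a-c=2\tau(a,c)=4$. They are therefore $1$
and $3$ in some order, and $a-2b+c=\pm2$.

For the second statement, apply the first to $P^*$. For entries in three
consecutive blocks, $x(t)-2y(t)+z(t)$ does not depend on $t$, so a triangle of
$P^*$ comes from a triangle of $P$.
\end{proof}

We call these the \emph{first} and the \emph{last} triangle.

\subsection{Proof of Theorem \ref{thm-main}}
Let $(a,b,c)$ be the first triangle.

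\medskip\noindent
\emph{Step 1: up to symmetry, $c\in B_3$, the block $B_3$ has more than one
entry, and there are at most five blocks.}
Just after time $3$, the list is $P$ with $a,b,c$ replaced by $c,b,a$. The
entries that meet at time $4$ are neighbors in this list, but by Lemma
\ref{lem-parity} they are not neighbors in $P$. So either $a$ meets the entry
that follows $c$ in $P$, or $c$ meets the entry that precedes $a$. Passing to
$P^s$ interchanges these possibilities. We may therefore assume that $a$ meets
the entry $q$ following $c$.

Say $c\in B_m$, so that $a\in B_{m-2}$ and $m\geq3$. The entry $q$ lies in
$B_m$ or $B_{m+1}$, and Lemma \ref{lem-parity} excludes $B_{m+1}$. Hence
$a-q=8$, while $a-c=4$. Thus $B_m$ contains two entries, $c$ and $q=c-4$, that
are incongruent modulo $3$. By \eqref{eq-cong}, neither $B_{m-3}$ nor
$B_{m+3}$ exists. So $m=3$ and there are at most five blocks.

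\medskip\noindent
\emph{Step 2: the last triangle begins with $c$.}
We now know that $B_2=\{b\}$ and that $c$ is the largest entry of $B_3$. Let
$d$ be the smallest entry of $B_4$. For all $y\in B_3$ and $z\in B_4$, we have
$$y-z\leq c-d\qquad\text{and}\qquad b-y<c-d.$$
The second inequality holds because $b-c\leq3<y-d$, as $d$ takes no part in
the first three meetings. These inequalities say that no meeting between $B_3$
and an adjacent block is later than $\tau(c,d)=c-d$.

Since there are at most five blocks, any three consecutive blocks include
$B_3$. So one of the three meetings in the last triangle is between $B_3$ and
an adjacent block. It follows that $\tau(c,d)\geq N-2$, and therefore $c$ and
$d$ both belong to the last triangle. The entry $c$ is not alone in its block,
so it cannot be the middle entry. Hence the last triangle is $(c,d,e)$ for
some $e\in B_5$.

\medskip\noindent
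\emph{Step 3: two pairs meet at the same time.}
The entries $a,b,c,d,e$ lie in $B_1,\dots,B_5$, respectively. Since $(a,b,c)$
and $(c,d,e)$ are triangles, the integer
$$\Delta=(a-2b+c)-(c-2d+e)$$
is $-4$, $0$ or $4$. On the other hand,
$$\Delta=(a-d)+(b-e)-3(b-d)$$
is divisible by $3$, by \eqref{eq-cong}. Thus $\Delta=0$, which means that
$a-e=2(b-d)$. Consequently,
$$\tau(a,e)=\frac{a-e}{4}=\frac{b-d}{2}=\tau(b,d).$$
This is impossible, because the meeting times of an Ulrich partition are
distinct. \qed

\begin{remark}
The congruences above depend on the speeds being consecutive integers, and the
theorem does not hold for arbitrary polarizations. On $F(1,2,3;4)$, twisting
by the inverse of $H=\OO(1)\otimes T_1^*$ moves the four entries at speeds
$4,2,1,0$. Take $\lambda=(13|2|0|0)$, so that $\lambda+\rho=(16|4|1|0)$. The
entry of speed $v$ starts at $v^2$, so the entries of speeds $u$ and $v$ meet
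at time $u+v$. These six sums are $1,\dots,6$. By Theorem \ref{thm-BWB}, the
line bundle $E_\lambda$ is Ulrich with respect to $H$.
\end{remark}

\begin{thebibliography}{CCHMW}

\bibitem[CCHMW]{CCHMW}
I.~Coskun, L.~Costa, J.~Huizenga, R.~M. Mir\'o-Roig and M.~Woolf,
\emph{Ulrich Schur bundles on flag varieties}, J. Algebra \textbf{474} (2017),
49--96. Our numbering follows arXiv:1512.06193.

\bibitem[CHW]{CHW}
I.~Coskun, J.~Huizenga and M.~Woolf, \emph{Equivariant Ulrich bundles on flag
varieties}, arXiv:1507.00102.

\bibitem[CJ]{CJ}
I.~Coskun and L.~Jaskowiak, \emph{Ulrich partitions for two-step flag
varieties}, Involve \textbf{10} (2017), 531--539.

\bibitem[CMR]{CMR}
L.~Costa and R.~M. Mir\'o-Roig, \emph{$GL(V)$-invariant Ulrich bundles on
Grassmannians}, Math. Ann. \textbf{361} (2015), 443--457.

\bibitem[ESW]{ESW}
D.~Eisenbud, F.-O. Schreyer and J.~Weyman, \emph{Resultants and Chow forms via
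exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[Fa]{Fang}
X.~Fang, \emph{Homogeneous ACM bundles on rational homogeneous spaces},
arXiv:2311.01877.

\bibitem[FN]{FN}
X.~Fang and Y.~Nakayama, \emph{Homogeneous Ulrich bundles on isotropic flag
varieties}, arXiv:2410.10388.

\bibitem[Fo]{Fonarev}
A.~Fonarev, \emph{Irreducible Ulrich bundles on isotropic Grassmannians},
Mosc. Math. J. \textbf{16} (2016), 711--726.

\bibitem[GP]{GP}
J.~E. Goodman and R.~Pollack, \emph{On the combinatorial classification of
nondegenerate configurations in the plane}, J. Combin. Theory Ser. A
\textbf{29} (1980), 220--235.

\bibitem[N]{Nakayama}
Y.~Nakayama, \emph{Homogeneous Ulrich bundles on homogenous varieties of
certain exceptional types}, arXiv:2311.00361.

\bibitem[W]{Weyman}
J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts
in Mathematics 149, Cambridge University Press, 2003.

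\end{thebibliography}

\end{document}
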